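\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{tet}{Tempered Embedding Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Elead}{\mathcal{E}_{\mathrm{lead}}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
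\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Span}{\operatorname{span}}

\title[Tempered embedding]{A short proof of the tempered embedding theorem for real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knop, Kr\"otz and Schlichtkrull embedded each irreducible tempered representation of a real spherical space $Z$ into a twisted discrete series of a boundary degeneration, for $Z$ absolutely spherical or wave-front. We give a short proof, valid for every unimodular $Z$. It uses the polar decomposition, a scalar differential equation along a ray, and a comparison of norms in finite dimensional representations.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible tempered representation of a real reductive group $G$ occurs inside a representation unitarily induced from a relative discrete series of a Levi subgroup. This theorem of Langlands \cite{La} was extended to symmetric spaces by Delorme \cite{De}. An analogue for $p$-adic spherical varieties of wave-front type is due to Sakellaridis and Venkatesh \cite{SV}.

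Let $Z=G/H$ be a unimodular real spherical space. The place of the Levi subgroups is now taken by the boundary degenerations $Z_I=G/H_I$, where $I$ is a subset of the set $S$ of spherical roots. A vector group $A_I$ acts on $Z_I$ from the right. One also has to degenerate the groups $H_w=wHw^{-1}$, where $w$ runs through a finite set $\W$ that represents the open orbits of a minimal parabolic subgroup.

\begin{tet}
Let $(V,\eta)$ be a tempered pair for $Z$ with $V$ irreducible. Then there are $w\in\W$, $I\subset S$, a normalized unitary character $\xi$ of $(H_w)_IA_I$ and a $(\gf,K)$-embedding
$$V\hookrightarrow L^2(G/(H_w)_IA_I;\xi).$$
Consequently $V$ is unitarizable.
\end{tet}

For $Z$ absolutely spherical or wave-front this is the main theorem of Knop, Kr\"otz and Schlichtkrull \cite[Thm.~9.11]{KKS}, who show more precisely that $w$ and $I$ can be read off from any \emph{$\eta$-optimal pair}. They expand matrix coefficients in power series and extract an $\hf_I$-invariant functional. Its continuity is then deduced from comparison theorems for Lie algebra homology.

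A second route, free of the extra assumption on $Z$, is provided by the theory of the constant term of Delorme, Kr\"otz and Souaifi \cite{DKS}. One combines the temperedness and transitivity of constant terms with their criterion for discrete series, which in turn relies on \cite[Sect.~8]{KKS}. On both routes a main difficulty is to control the new functional on all of $Z_I$. For this purpose the open orbits of $Z_I$ are matched with those of $Z$ inside a compactification, and the functionals are shown to be consistent with the matching.

The proof given here avoids that step. Let $X$ belong to the compression cone, and let $I$ be the set of spherical roots that vanish on $X$. Along the curve $g\exp(tX)$, the matrix coefficients and the geometry of $Z$ both approach those of $Z_I$. After normalization the error is of size $\|g\|^Ce^{-\delta t}$. These crude estimates are easy to prove, and they suffice when $t$ is a large fixed multiple of $\log\|g\|$. As $g$ goes to infinity in $Z_I/A_I$, the point $g\exp(tX)$ then escapes through faces of the cone that are strictly larger than the face of $X$. If $I$ is minimal among the sets with a non-zero constant term, the normalized coefficients decay exponentially in those directions. Square integrability follows at once.

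We recover \cite[Thm.~9.11]{KKS} for every $\eta$-optimal pair (Corollary \ref{optimal}), as well as its form in terms of parabolic induction (Corollary \ref{wavefront}). The uniformity in the infinitesimal character, which is a further main result of \cite{DKS}, is neither needed nor proved.

\subsection{The plan of the paper}
Sections \ref{spaces} and \ref{radial} are geometric, and Sections \ref{constant} and \ref{spectrum} are analytic. About real spherical spaces we quote three facts, all of which are already needed to formulate the theorem: the local structure theorem, the existence of spherical roots, and the polar decomposition. Otherwise we use the Casselman--Wallach theorem and standard results on algebraic groups and representations. The power series of \cite{KKS} appear only in Section \ref{sec-optimal}, because optimal pairs are defined in terms of them.

Several ingredients are borrowed. Constructing constant terms from differential equations is Harish-Chandra's method \cite{HC}; see also \cite[Ch.~12]{W2} and \cite{Ca}. Proposition \ref{ct} is a weak form of a theorem of \cite{DKS}. There the equations come from the theory of invariant differential operators, through Knop's work \cite{Kn} and an appendix by Beuzart-Plessis. Lemma \ref{integral} proves directly the little that we need of this. Lemma \ref{R} and the volume bound in Proposition \ref{RI} are versions of \cite[Lemma 3.1, Prop.~4.3]{KKSS2}. Limits of spherical vectors and the choice of a minimal $I$ both occur in \cite{KKS}. What we add is the comparison at time $t\asymp\log\|g\|$ and the resulting direct estimate of the $L^2$-norm.

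\section{Real spherical spaces}\label{spaces}

Let $G_\C$ be a connected reductive group and $H_\C$ a connected algebraic subgroup, both defined over $\R$. Let $G$ be an open subgroup of $G_\C(\R)$ and $H$ the identity component of $G\cap H_\C$. We assume that $Z=G/H$ carries an invariant measure, and that $\gf=\pf+\hf$ for a minimal parabolic subgroup $P=MAN$. Functions on $Z$ are regarded as functions on $G$. We write $\Zc(\gf)$ for the center of the complex enveloping algebra $\U(\gf)$.

Fix a faithful rational representation of $G_\C$ and put
$$\ell(g)=1+\log\max\{\|g\|,\|g^{-1}\|\}.$$
Then $\ell(gg')\le\ell(g)+\ell(g')$, and $\ell(\exp Y)\le 1+C|Y|$ for $Y\in\af$. In every rational representation the norms of $g^{\pm1}$ are at most $e^{C\ell(g)}$. Constants $C$ may change from line to line.

\subsection{Structure theory}
The local structure theorem \cite{LST} gives a parabolic subgroup $Q=LU\supset P$ with
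$$\lf_{\mathrm n}\subset\hf,\qquad Q_\C\cap H_\C\subset L_\C,$$
where $\lf_{\mathrm n}$ is the sum of the non-compact simple ideals of $\lf$. We take $L$ as constructed there, and $MA\subset L$. Let $\af_H=\af\cap\hf$ and let $\af_Z$ be its orthogonal complement in $\af$. Since $\nf\subset\lf_{\mathrm n}+\uf$ and $\qf\cap\hf\subset\lf$, we have
\begin{equation}\label{aH}
\af\cap(\hf+\nf)=\af_H.
\end{equation}
Let $\Sigma_\uf$ be the set of roots of $\af$ in $\uf$, and put $\rho=\frac12\tr\ad_\uf\in\af^*$.

As $\gf=\qf+\hf$, there is a basis $Y_1,\dots,Y_d$ of $\hf$ which consists of a basis of $\lf\cap\hf$ and of vectors
\begin{equation}\label{basis}
X_{-\alpha}+\sum_{\beta\in\Sigma_\uf\cup\{0\}}X_{\alpha,\beta},\qquad X_{\alpha,\beta}\in\gf^\beta.
\end{equation}
Here $\gf^0=\mf+\af$, and $X_{-\alpha}$ runs through a basis of root vectors of the opposite nilradical $\overline\uf$. The sums $\alpha+\beta$ with $X_{\alpha,\beta}\ne0$ vanish on $\af_H$. The convex cone they span is generated by a linearly independent set $S\subset\af_Z^*$, the \emph{spherical roots} (\cite{KK}; see also \cite{KuS}). The \emph{compression cone} is
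$$\af_Z^-=\{X\in\af_Z\mid\sigma(X)\le0\text{ for all }\sigma\in S\}.$$
We put $A_Z^-=\exp\af_Z^-$ and choose $\omega_\sigma\in\af_Z$ with $\sigma'(\omega_\sigma)=\delta_{\sigma\sigma'}$.

Let $A_\C$ be the Zariski closure of $A$. Every open $P\times H$ double coset meets $G\cap A_\C H_\C$. We fix a finite set $\W\subset G\cap A_\C H_\C$ that meets all of them, for instance the one used in \cite{KKS}. The \emph{polar decomposition} states that
\begin{equation}\label{polar}
G=\Omega A_Z^-\W H
\end{equation}
for a compact set $\Omega\subset G$. See \cite[Thm.~5.13]{KKSS} and \cite[Thm.~13.2]{KK}, and \cite[Sect.~1.1--1.2]{DKS} for this formulation. The choice of $\W$ does not matter: since $Q_\C\cap H_\C\subset L_\C$, two such representatives of a $P\times H$ double coset lie in one $MA\times H$ double coset.

For $w\in\W$ the complexified Lie algebra of $H_w=wHw^{-1}$ is conjugate to $\hf_\C$ under $A_\C$. Hence everything above holds for $H_w$, with the same $Q$, $L$, $\af_Z$ and $S$, and with $\W w^{-1}$ in place of $\W$.

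\subsection{Boundary degenerations}
For $a\in A_Z^-$ let $Y_k(a)$ be obtained from $Y_k$ by replacing $X_{\alpha,\beta}$ with $a^{\alpha+\beta}X_{\alpha,\beta}$ in (\ref{basis}), the vectors in $\lf\cap\hf$ being left unchanged. The $Y_k(a)$ form a basis of $\Ad(a)\hf$ and are bounded in $a$. The vector $\varpi=Y_1\wedge\dots\wedge Y_d$ is $H$-fixed because $Z$ is unimodular. Since $A$ acts on $\lf\cap\hf$ with determinant one,
\begin{equation}\label{wedge}
a^{2\rho}\Ad(a)\varpi=Y_1(a)\wedge\dots\wedge Y_d(a).
\end{equation}

For $X\in\af_Z^-$ we write
$$a_t=\exp(tX),\qquad I(X)=\{\sigma\in S\mid\sigma(X)=0\}.$$
Let $I=I(X)$. Define $Y_k^I$ by keeping in (\ref{basis}) only those $X_{\alpha,\beta}$ with $\alpha+\beta\in\Span I$. For some $\epsilon>0$ we then have
\begin{equation}\label{rate}
|Y_k(a_t)-Y_k^I|\le Ce^{-\epsilon t}\qquad(t\ge0).
\end{equation}
The $Y_k^I$ form a basis of the subalgebra $\hf_I=\lim_{t\to\infty}\Ad(a_t)\hf$. Let $H_I$ be the corresponding connected subgroup, $Z_I=G/H_I$ the \emph{boundary degeneration}, and $z_I$ its base point. Note that $\hf_S=\hf$ and $\hf_\emptyset=\lf\cap\hf+\overline\uf\supset\overline\nf$.

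Put $\af_I=\{Y\in\af_Z\mid\sigma(Y)=0\text{ for all }\sigma\in I\}$. The basis shows that $A_I=\exp\af_I$ normalizes $\hf_I$, and that $c\in A_I$ multiplies $\varpi_I=Y_1^I\wedge\dots\wedge Y_d^I$ by $c^{-2\rho}$.

\begin{lemma}\label{ZI}
Let $I\subset S$.
\begin{enumerate}
\item $\hf_I$ is algebraic, $Z_I$ is a unimodular real spherical space, and $\af\cap(\hf_I+\nf)=\af_H$.
\item $G_\C/H_{I,\C}$ is quasi-affine, where $H_{I,\C}$ is the connected group with Lie algebra $\hf_{I,\C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\hf_I$ is the sum of its eigenspaces for $\ad X$. Those with non-zero eigenvalue consist of nilpotent elements. Let $\gf_{\le0}$ be the parabolic subalgebra on which $\ad X$ has eigenvalues $\le0$. The zero eigenspace of $\hf_I$ is the image of $\hf\cap\gf_{\le0}$ under the Levi projection of $\gf_{\le0}$. So $\hf_I$ is spanned by algebraic subalgebras, and hence is algebraic \cite[Cor.~7.7]{Bo}.

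From the basis we read off $\gf=\pf+\hf_I$ and $\qf\cap\hf_I=\lf\cap\hf$. The latter gives (\ref{aH}) for $\hf_I$. Finally, each $Y_k(a_t)$ annihilates (\ref{wedge}) for $a=a_t$. In the limit $\hf_I$ annihilates $\varpi_I$, so $Z_I$ is unimodular.

(2) This is known; see \cite{DKKS}. Let $J\subset G_\C$ be the stabilizer of $\varpi_I$. Then $G_\C/J$ is an orbit in a vector space, hence quasi-affine. The group $H_{I,\C}$ is normal in $J$, so $G_\C/H_{I,\C}\to G_\C/J$ is a principal bundle for an affine group. In particular it is an affine morphism, and the claim follows.
\end{proof}

\subsection{Spherical vectors}
Let $F$ be an irreducible rational representation of $G_\C$ and $\lambda\in\af^*$ its lowest $\af$-weight. The weight space $F_\lambda$ is the space of $\overline\nf$-fixed vectors, and $F=F_\lambda\oplus\nf F$.

\begin{lemma}\label{vectors}
The following assertions hold.
\begin{enumerate}
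\item A non-zero $H_I$-fixed vector $e\in F$ has a non-zero component in $F_\lambda$, and $\af_I$ acts on $e$ by $\lambda$.
\item If $e$ is $H$-fixed, then every $\af$-weight $\nu$ occurring in $e$ vanishes on $\af_H$ and satisfies $\nu\le\lambda$ on $\af_Z^-$.
\item The lowest weights of the $F$ with $F^H\ne0$ span $\af_Z^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $F=\U(\gf)e=\U(\pf)e$, so $e$ does not lie in the proper $\pf$-submodule $\nf F$. For $Y\in\af_I$ the vector $Ye-\lambda(Y)e$ is $H_I$-fixed and lies in $\nf F$. Hence it is zero.

(2) The first claim is clear. Let $X$ be interior to $\af_Z^-$, and decompose $e$ into eigenvectors of $X$. The component with the largest eigenvalue is a limit of multiples of $a_te$, so it is annihilated by $\hf_\emptyset\supset\overline\nf$. That eigenvalue is therefore $\lambda(X)$. The inequality extends to $\af_Z^-$ by continuity.

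(3) (Compare \cite[Lemma 3.4]{LST}.) Suppose that all these weights vanish on $Y\in\af_Z$, and let $Z_\C=G_\C/H_\C$. The algebra $\C[Z_\C]^N$ is spanned by the functions $g\mapsto\phi(ge)$ with $e\in F^H$ and $\phi\in(F/\nf F)^*$. Hence it is fixed by $\exp(\R Y)$. Its field of fractions is $\C(Z_\C)^N$, because $Z_\C$ is quasi-affine and $N$ is unipotent. By Rosenlicht's theorem this field separates generic $N_\C$-orbits; see \cite[Thms.~2.3 and 3.3]{PV}.

Thus $Y$ is tangent to generic $N_\C$-orbits. As $P_\C$ has a dense orbit on $Z_\C$, we get $Y\in\nf_\C+\Ad(p)\hf_\C$ for some $p\in P_\C$. Since $\Ad(p)^{-1}Y\in Y+\nf_\C$, it follows that $Y\in\nf+\hf$. So $Y=0$ by (\ref{aH}).
\end{proof}

The next lemma is the source of our differential equation.

\begin{lemma}\label{integral}
For every $X\in\af_I$ there are $z_1,\dots,z_n\in\Zc(\gf)$ with
$$u:=X^n+z_1X^{n-1}+\dots+z_n\in\U(\gf)\hf_I.$$
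\end{lemma}

\begin{proof}
Let $\jf\supset\af$ be a Cartan subalgebra of $\gf_\C$ with Weyl group $W_\jf$. Choose positive roots compatible with $\nf$, and let $\rho_\jf$ be their half sum. The coefficients of
$$\prod_{s\in W_\jf}\big(x-(s\nu+\rho_\jf)(X)\big)=x^n+z_1(\nu)x^{n-1}+\dots+z_n(\nu)$$
are $W_\jf$-invariant polynomials in $\nu\in\jf^*$. By Harish-Chandra's isomorphism they define elements $z_j\in\Zc(\gf)$.

If $F$ has lowest $\jf$-weight $\Lambda$, then $z_j$ acts on $F$ by $z_j(\Lambda-\rho_\jf)$. For $\nu=\Lambda-\rho_\jf$ the factor with $s=1$ is $x-\lambda(X)$. By Lemma \ref{vectors}(1), $u$ therefore annihilates every $H_I$-fixed vector in every $F$. In other words, the derivative defined by $u$ at the base point of $G_\C/H_{I,\C}$ vanishes on all regular functions. On a quasi-affine variety these realize all jets of finite order at a point. Hence $u\in\U(\gf)\hf_I$.
\end{proof}

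\section{Radial coordinates on $Z$ and its degenerations}\label{radial}

By Lemma \ref{vectors}(3) we can fix non-zero $H$-fixed vectors $e_i\in F_i$ such that the lowest weights $\lambda_i$ of the $F_i$ form a basis of $\af_Z^*$. Define $R:Z\to\af_Z$ by
$$\lambda_i(R(g))=\log\|ge_i\|.$$
Clearly
\begin{equation}\label{lip}
|R(xg)-R(g)|\le C\ell(x)\qquad(x,g\in G).
\end{equation}

\begin{lemma}\label{R}
The difference $R(aw)-\log a$ is bounded for $a\in A_Z^-$ and $w\in\W\cup\{1\}$. Consequently $R(G)$ lies within bounded distance of $\af_Z^-$, and there is a compact set $\Omega'\subset G$ such that
\begin{equation}\label{Rpolar}
g\in\Omega'\exp(R(g))\W H\qquad(g\in G).
\end{equation}
\end{lemma}

\begin{proof}
As $w\in A_\C H_\C$, the same weights occur in $we_i$ as in $e_i$. By Lemma \ref{vectors}(1)--(2), $a^{-\lambda_i}\|awe_i\|$ is bounded above and away from zero on $A_Z^-$. This is the first claim. The rest follows from (\ref{polar}) and (\ref{lip}).
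\end{proof}

Let $X\in\af_Z^-$ and $I=I(X)$. By Lemma \ref{vectors} the limits
$$e_i^I=\lim_{t\to\infty}e^{-t\lambda_i(X)}a_te_i$$
exist and are non-zero. They are $H_I$-fixed, and the convergence is exponentially fast. Define $R_I:Z_I\to\af_Z$ by $\lambda_i(R_I(g))=\log\|ge_i^I\|$. Lemma \ref{vectors}(1) gives
\begin{equation}\label{equiv}
R_I(gc)=R_I(g)+\log c\qquad(g\in G,\ c\in A_I).
\end{equation}

\begin{prop}\label{RI}
Let $r>0$, and for $Y\in\af_Z$ put
$$D_Y=\{z\in Z_I\mid|R_I(z)-Y|\le r\}.$$
There is a constant $C$ with the following properties.
\begin{enumerate}
\item $|R(ga_t)-R_I(g)-tX|\le C$ for $g\in G$ and $t\ge C\ell(g)$.
\item $\sigma(R_I(g))\le C$ for $g\in G$ and $\sigma\in I$.
\item Each point of $D_Y$ is of the form $gz_I$ with $\ell(g)\le C(1+|Y|)$.
\item $\vol(D_Y)\le Ce^{-2\rho(Y)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For some $\epsilon>0$ we have
$$\|e^{-t\lambda_i(X)}ga_te_i-ge_i^I\|\le e^{C\ell(g)-\epsilon t},\qquad\|ge_i^I\|\ge e^{-C\ell(g)}.$$
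So the ratio of $e^{-t\lambda_i(X)}\|ga_te_i\|$ to $\|ge_i^I\|$ lies in $[\frac12,2]$ once $t/\ell(g)$ exceeds a fixed constant. Take logarithms.

(2) This follows from (1), since $\sigma(X)=0$ and $\sigma\circ R$ is bounded above.

(3) By Lemma \ref{ZI}(1) we may apply Lemma \ref{R} to $Z_I$ and the vectors $e_i^I$. We obtain a compact set $\Omega_I$ and a finite set $\W_I$ with
\begin{equation}\label{RIpolar}
g\in\Omega_I\exp(R_I(g))\W_IH_I\qquad(g\in G).
\end{equation}
(If necessary, first conjugate $H_I$ by some $n\in N$ so that its Levi subgroup $L$ contains $A$. By (\ref{aH}) this does not change $\af_H$, and $n$ is absorbed in $\W_I$.) This gives (3).

(4) By (\ref{polar}), (\ref{wedge}) and Lemma \ref{R} we have $\|\Ad(g)\varpi\|\le Ce^{-2\rho(R(g))}$ on $G$. Replace $g$ by $ga_t$, multiply by $e^{2t\rho(X)}$ and let $t\to\infty$. With (1) we get
$$\|\Ad(g)\varpi_I\|\le Ce^{-2\rho(R_I(g))}.$$
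By (\ref{RIpolar}) there is a compact set $B\subset G$, independent of $Y$, such that $D_Y$ is covered by at most $\#\W_I$ sets $Bz$ with $z\in D_Y$. So it remains to show that $\vol(Bgz_I)\le C\|\Ad(g)\varpi_I\|$ for all $g\in G$.

Let $O$ be a compact neighborhood of $1$ in $G$. Integration over the fibers of $G\to Z_I$ gives
$$\vol(Bgz_I)\cdot\vol_{H_I}(g^{-1}Og\cap H_I)\le\vol_G(BOg)=\vol_G(BO).$$
Fix a left invariant metric on $G$. Up to a constant, the second factor on the left is $\|\Ad(g)\varpi_I\|^{-1}$ times the Riemannian volume of $O\cap gH_Ig^{-1}$. That volume is bounded away from zero, since $O\cap gH_Ig^{-1}$ contains the exponential of a ball of fixed small radius in $\Ad(g)\hf_I$.
\end{proof}

\section{The constant term along a ray}\label{constant}

\subsection{Tempered pairs}
Let $K$ be a maximal compact subgroup of $G$ whose Cartan involution is $-1$ on $\af$, and let $V$ be an irreducible Harish-Chandra module for $(\gf,K)$. Let $V^\infty$ be its smooth Fr\'echet globalization of moderate growth and $V^{-\infty}$ the continuous dual. For $v\in V^\infty$ and $\eta\in V^{-\infty}$ put $m_{v,\eta}(g)=\eta(g^{-1}v)$. The letter $q$ denotes a continuous seminorm on $V^\infty$, which may change from line to line.

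Let $0\ne\eta\in(V^{-\infty})^H$. The pair $(V,\eta)$ is \emph{tempered} (\cite[Sect.~5]{KKSS2}, \cite[Sect.~8]{KKS}) if for each $v\in V$ there are $C$ and $k$ with
$$|m_{v,\eta}(xaw)|\le Ca^\rho(1+|\log a|)^k\qquad(x\in\Omega,\ a\in A_Z^-,\ w\in\W).$$
We assume this from now on.

\begin{lemma}\label{uniform}
There are $k$ and $q$ such that
$$|m_{v,\eta}(g)|\le q(v)e^{\rho(R(g))}(1+|R(g)|)^k\qquad(v\in V^\infty,\ g\in G).$$
\end{lemma}

\begin{proof}
Fix $0\ne v_0\in V$, with its exponent $k$. Let $q(v)\in[0,\infty]$ be the best constant in the asserted inequality. Then $q(v_0)<\infty$ by Lemma \ref{R}, and $q(xv_0)\le e^{C\ell(x)}q(v_0)$ by (\ref{lip}). By the Casselman--Wallach theorem (\cite{BK}, \cite[Ch.~11]{W2}), every $v\in V^\infty$ equals $\int_G\phi(x)xv_0\,dx$ for a function $\phi$ that is integrable against all powers of $e^{\ell}$. So $q$ is finite on $V^\infty$. It is a lower semicontinuous seminorm on a Fr\'echet space, and hence continuous.
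\end{proof}

\subsection{A scalar differential equation}
An exponential polynomial $\sum_sp_s(t)e^{st}$ will be called \emph{unitary} if all its exponents $s$ are purely imaginary. We use two elementary facts about the behavior for $t\to+\infty$. An exponential polynomial of polynomial growth has no exponent with $\re s>0$, and a unitary one that tends to zero is zero. Let $\partial=d/dt$.

\begin{lemma}\label{ode}
Let $b$ be a monic polynomial and $\epsilon>0$. There are $C,\delta>0$ with the following property. Let $f\in C^\infty[0,\infty)$ have polynomial growth, and assume that $|f|\le B$ on $[0,1]$ and $|b(\partial)f(t)|\le Be^{-\epsilon t}$ for $t\ge0$. Then there is a unitary exponential polynomial $f^0$ with $b(\partial)f^0=0$ and
$$|f(t)-f^0(t)|\le CBe^{-\delta t}\qquad(t\ge0).$$
\end{lemma}

\begin{proof}
Choose $0<\delta<\epsilon$ so that no root $s$ of $b$ has $-\delta\le\re s<0$. With respect to the norm $\sup_{t\ge0}e^{\delta t}|\phi(t)|$, each factor $\partial-s$ has a bounded right inverse. It sends $\phi$ to
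$$\int_0^te^{s(t-\tau)}\phi(\tau)\,d\tau\quad(\re s<0),\qquad-\int_t^\infty e^{s(t-\tau)}\phi(\tau)\,d\tau\quad(\re s\ge0).$$
Composing these we find $f_1$ with $b(\partial)f_1=b(\partial)f$ and $|f_1(t)|\le CBe^{-\delta t}$.

Now $f-f_1$ lies in the finite dimensional kernel of $b(\partial)$ and is bounded by $CB$ on $[0,1]$. So it is an exponential polynomial whose coefficients are at most $CB$. Having polynomial growth, it has no exponent with positive real part. Let $f^0$ be its unitary part.
\end{proof}

\begin{prop}\label{ct}
Let $X\in\af_Z^-$ and $I=I(X)$. There are $\eta_X\in(V^{-\infty})^{H_I}$, constants $C,\delta>0$ and a seminorm $q$ such that
\begin{equation}\label{approx}
|m_{v,\eta}(ga_t)-m_{v,\eta_X}(ga_t)|\le q(v)\,e^{C\ell(g)}e^{t(\rho(X)-\delta)}
\end{equation}
for all $v\in V^\infty$, $g\in G$ and $t\ge0$. The span $E_X$ of $A_I\eta_X$ is finite dimensional, and each weight $\mu$ of $\af_I$ in $E_X$ satisfies $\re\mu=\rho|_{\af_I}$.
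\end{prop}

\begin{proof}
Put $\eta_t=e^{-t\rho(X)}a_t\eta$ and $f_v(t)=\eta_t(v)$. Lemmas \ref{R} and \ref{uniform} give $|f_v(t)|\le q(v)(1+t)^k$. Since $Y_j(a_t)$ annihilates $\eta_t$, we have $Y_j^I\eta_t=(Y_j^I-Y_j(a_t))\eta_t$. So by (\ref{rate})
\begin{equation}\label{almost}
|(Y_j^I\eta_t)(v)|\le q(v)e^{-\epsilon t/2}.
\end{equation}
The algebra $\Zc(\gf)$ acts on $V^{-\infty}$ by scalars. Lemma \ref{integral} therefore gives a monic polynomial $b$ and elements $u_j\in\U(\gf)$ with
$$b(X-\rho(X))=\sum_ju_jY_j^I\qquad\text{on }V^{-\infty}.$$
As $\partial\eta_t=(X-\rho(X))\eta_t$, it follows that $|b(\partial)f_v(t)|\le q(v)e^{-\epsilon t/2}$. Lemma \ref{ode} now yields
\begin{equation}\label{f0}
|f_v(t)-f_v^0(t)|\le q(v)e^{-\delta t}.
\end{equation}

The unitary exponential polynomial $f_v^0$ is determined by the condition $f_v-f_v^0\to0$, so it is linear in $v$. Define $\eta_X(v)=f_v^0(0)$. This functional is continuous by (\ref{f0}) at $t=0$, and it is $\hf_I$-invariant by (\ref{almost}). From $f_v(t+s)=e^{-s\rho(X)}f_{a_s^{-1}v}(t)$ and uniqueness we get
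\begin{equation}\label{f0m}
f_v^0(s)=e^{-s\rho(X)}m_{v,\eta_X}(a_s).
\end{equation}
Thus (\ref{f0}) is (\ref{approx}) for $g=1$. For general $g$, replace $v$ by $g^{-1}v$ and use moderate growth.

By Lemma \ref{integral} each element of $\af_I$ satisfies a polynomial equation on $(V^{-\infty})^{H_I}$. Hence $\U(\af_I)\eta_X$ is finite dimensional, and so it equals $E_X$. Let $\mu$ be one of its weights. Since (\ref{f0m}) is unitary, $\re\mu(X)=\rho(X)$.

Let $X'\in\af_I$ be close to $X$. Then $X'\in\af_Z^-$. Lemma \ref{uniform} and (\ref{approx}) with $g=\exp(t(X'-X))$ show that $e^{-t\rho(X')}m_{v,\eta_X}(\exp tX')$ has polynomial growth for all $v\in V^\infty$. Hence $\re\mu(X')\le\rho(X')$. The linear form $\re\mu-\rho$ on $\af_I$ thus has a local maximum at $X$, so it is zero.
\end{proof}

\subsection{Critical directions}
Call $(w,X)\in\W\times\af_Z^-$ \emph{critical} if there is $v\in V$ for which
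$$e^{-t\rho(X)}m_{v,\eta}(\exp(tX)w)$$
does not tend to zero as $t\to\infty$. Critical pairs exist, since $(w,0)$ is one.

Proposition \ref{ct}, applied to $H_w$ and $w\eta$, produces a functional $\eta_{w,X}$ and a space $E_{w,X}$. By (\ref{f0}), (\ref{f0m}) and the density of $V$ in $V^\infty$, the pair $(w,X)$ is critical if and only if $\eta_{w,X}\ne0$.

\begin{lemma}\label{decay}
Let $\Gamma\subset\af_Z^-$ be a closed cone, not necessarily convex, such that no pair $(w,X)$ with $0\ne X\in\Gamma$ is critical. For each $r>0$ there are $\delta>0$ and $q$ such that
$$|m_{v,\eta}(g)|\le q(v)e^{\rho(Y)-\delta|Y|}$$
whenever $v\in V^\infty$, $Y\in\Gamma$ and $|R(g)-Y|\le r$.
\end{lemma}

\begin{proof}
By (\ref{Rpolar}) we may take $g=x\exp(Y)w$ with $w\in\W$ and $x$ in a fixed compact set. The case $Y=0$ is trivial. Let $X\in\Gamma$ be a unit vector. Since $\eta_{w,X}=0$, the estimate (\ref{approx}) for $w\eta$ at the element $x\exp(t(X'-X))$ gives
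$$|m_{v,\eta}(x\exp(tX')w)|\le q(v)e^{Ct|X'-X|}e^{t(\rho(X)-\delta)}\le q(v)e^{t(\rho(X')-\delta/2)}$$
for all $t\ge0$ and all $X'$ in a neighborhood of $X$. Finitely many such neighborhoods cover the unit vectors of $\Gamma$.
\end{proof}

\section{The tempered spectrum of $Z$}\label{spectrum}

\subsection{Twisted discrete series}
Let $I\subset S$. By (\ref{equiv}) the group $H_IA_I$ is closed and is a semidirect product. A character $\xi$ of it is \emph{normalized unitary} if $|\xi|^2$ is the modular character $hc\mapsto c^{-2\rho}$ of $\widehat Z_I=G/H_IA_I$. If $\mu\in\af_{I,\C}^*$ has real part $\rho|_{\af_I}$, then
$$\xi_\mu(hc)=c^{-\mu}\qquad(h\in H_I,\ c\in A_I)$$
is such a character.

Let $f$ be a function on $Z_I$ with $f(zc)=c^\mu f(z)$ for $c\in A_I$. The measure $|f|^2dz$ is right $A_I$-invariant, and $\|f\|^2$ is defined as the total mass of its quotient on $\widehat Z_I$. The functions of finite norm form the unitary representation $L^2(\widehat Z_I;\xi_\mu)$. Its irreducible subrepresentations are the \emph{twisted discrete series}.

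Write $\af_Z=\af^I\oplus\af_I$ with $\af^I=\Span\{\omega_\sigma\mid\sigma\in I\}$. Let $D$ be the set of $z\in Z_I$ for which the $\af_I$-component of $R_I(z)$ lies in a fixed unit cube. By (\ref{equiv}), $D$ meets each $A_I$-orbit in a set of measure one. Hence
\begin{equation}\label{norm}
\|f\|^2=\int_D|f(z)|^2\,dz.
\end{equation}

\subsection{The tempered embedding theorem}
Call a critical pair $(w,X)$ \emph{minimal} if there is no critical pair $(w',X')$ with $I(X')\subsetneq I(X)$. Minimal critical pairs exist, and they have $E_{w,X}\ne0$. So the theorem of the introduction is contained in the following.

\begin{theorem}\label{main}
Let $Z$ be a unimodular real spherical space and $(V,\eta)$ a tempered pair with $V$ irreducible. Let $(w,X)$ be a minimal critical pair, let $I=I(X)$, and let $0\ne\zeta\in E_{w,X}$ be an $\af_I$-eigenvector of weight $\mu$. Then $\xi_\mu$ is normalized unitary, and $v\mapsto m_{v,\zeta}$ is a $(\gf,K)$-embedding
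$$V\hookrightarrow L^2(G/(H_w)_IA_I;\xi_\mu).$$
\end{theorem}

\begin{proof}
Replacing $(H,\eta,\W)$ by $(H_w,w\eta,\W w^{-1})$, we may assume that $w=1$. We have $m_{v,\zeta}(gc)=c^\mu m_{v,\zeta}(g)$ for $c\in A_I$, and $\re\mu=\rho|_{\af_I}$ by Proposition \ref{ct}. The map $v\mapsto m_{v,\zeta}$ is equivariant and non-zero, hence injective on $V$. It remains to show that the integral (\ref{norm}) converges for $f=m_{v,\zeta}$.

Put
$$\Gamma_I=-\sum_{\sigma\in I}\R_{\ge0}\,\omega_\sigma,\qquad\Lambda_I=-\sum_{\sigma\in I}\N_0\,\omega_\sigma.$$
By Proposition \ref{RI}(2), $R_I(D)$ lies within bounded distance of $\Lambda_I$. So for $r$ large the sets $D_Y$ with $Y\in\Lambda_I$ cover $D$. We claim that there are $\delta'>0$ and $q$ with
\begin{equation}\label{claim}
|m_{v,\zeta}(z)|\le q(v)e^{\rho(Y)-\delta'|Y|}\qquad(Y\in\Lambda_I,\ z\in D_Y).
\end{equation}
This will finish the proof, for then Proposition \ref{RI}(4) gives
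$$\int_D|m_{v,\zeta}(z)|^2\,dz\le Cq(v)^2\sum_{Y\in\Lambda_I}e^{-2\delta'|Y|}<\infty.$$

To prove (\ref{claim}), write $z=gz_I$ with $\ell(g)\le C(1+|Y|)$, as in Proposition \ref{RI}(3). The functional $\zeta$ is a linear combination of finitely many $c_j\eta_X$ with $c_j\in A_I$. Hence by (\ref{approx}), for every $t\ge0$,
\begin{equation}\label{key}
\begin{split}
|m_{v,\zeta}(g)|&=e^{-t\rho(X)}|m_{v,\zeta}(ga_t)|\\
&\le C\sum_je^{-t\rho(X)}|m_{v,\eta}(gc_ja_t)|+q(v)e^{C(1+|Y|)-\delta t}.
\end{split}
\end{equation}
We take $t=\kappa(1+|Y|)$ with a large constant $\kappa$, independent of $Y$ and $z$. Then the last term in (\ref{key}) is at most $q(v)e^{\rho(Y)-|Y|}$. Moreover Proposition \ref{RI}(1) applies to $gc_j$. Together with (\ref{equiv}) it shows that $R(gc_ja_t)$ lies within bounded distance of
$$Y^\sharp=Y+\kappa|Y|X.$$

The projection to $\af^I$ along $\af_I$ maps $Y^\sharp$ to $Y$. Hence $|Y|\le C|Y^\sharp|$, and $\Gamma=\{Y^\sharp\mid Y\in\Gamma_I\}$ is a closed cone in $\af_Z^-$. Let $0\ne Y\in\Gamma_I$. Then $\sigma(Y^\sharp)=\kappa|Y|\sigma(X)<0$ for all $\sigma\notin I$, and $\sigma(Y^\sharp)=\sigma(Y)<0$ for at least one $\sigma\in I$. That is, $I(Y^\sharp)\subsetneq I$. By minimality, Lemma \ref{decay} applies to $\Gamma$. It gives $\delta_1>0$ with
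$$e^{-t\rho(X)}|m_{v,\eta}(gc_ja_t)|\le q(v)e^{\rho(Y)-\delta_1|Y^\sharp|}.$$
Inserting this in (\ref{key}) we obtain (\ref{claim}).
\end{proof}

\subsection{Optimal pairs}\label{sec-optimal}
We now check that Theorem \ref{main} covers every choice of $w$ and $I$ allowed in \cite[Thm.~9.11]{KKS}. For this we recall the definitions that enter that statement. There $\eta$ is an $A_S$-eigenvector, and for $v\in V$ and $w\in\W$ one considers the expansions
\begin{equation}\label{series}
m_{v,\eta}(aw)=\sum_{\nu\in\Xi}a^\nu p_{v,\nu,w}(\log a)
\end{equation}
on a neighborhood of $A_Z^-$. They are finite sums of convergent power series in the $a^\sigma$, $\sigma\in S$, each multiplied by a character and a polynomial in $\log a$. The set $\Xi$ consists of the exponents that occur for some $v$ and $w$. It contains a finite set $\Elead$ of leading exponents with $\Xi\subset\Elead+\N_0[S]$. For $\lambda\in\Elead$ let
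$$I_\lambda=\{\sigma\in S\mid\re\lambda(\omega_\sigma)>\rho(\omega_\sigma)\}.$$

For $I\subset S$ and $\mu\in\Xi|_{\af_I}$, the terms of (\ref{series}) with $\nu|_{\af_I}=\mu$ add up on $A_I$ to a function $a^\mu p_{v,\mu,w}(\log a)$, where $p_{v,\mu,w}$ is a polynomial. Take $I=I_\lambda$ and $\mu=\lambda|_{\af_I}$. The pair $(\lambda,w)$ is \emph{$\eta$-optimal} if $\#I_\lambda$ is as small as possible and a certain functional $\eta_I^{\mu,w}$ is non-zero. By construction $\eta_I^{\mu,w}(v)$ is a derivative of $p_{v,\mu,w}$ at $0$. Of this second condition we only use that $p_{v,\mu,w}\ne0$ for some $v$.

\begin{cor}\label{optimal}
Let $(\lambda,w)$ be $\eta$-optimal, $I=I_\lambda$ and $\mu=\lambda|_{\af_I}$. Then $\xi_\mu$ is normalized unitary and $V$ embeds into $L^2(G/(H_w)_IA_I;\xi_\mu)$.
\end{cor}

\begin{proof}
Let $X\in\af_Z^-$ and $J=I(X)$. Along the ray through $X$, the series (\ref{series}) becomes an asymptotic expansion
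$$\sum_{\mu'\in\Xi|_{\af_J}}e^{t\mu'(X)}p_{v,\mu',w}(tX).$$
Suppose that $p_{v,\mu',w}\ne0$. For a dense set of $X$ with $I(X)=J$, the countably many elements of $\Xi|_{\af_J}$ take distinct values at $X$ and $p_{v,\mu',w}(X)\ne0$. For such generic $X$ the exponent $\mu'(X)$ really occurs in the expansion.

Apply this with $J=\emptyset$ and all elements of $\W$. Temperedness gives $\re\nu\le\rho$ on $\af_Z^-$ for all $\nu\in\Xi$. Hence for each $\lambda'\in\Elead$
\begin{equation}\label{support}
\re\lambda'-\rho=\sum_{\sigma\in I_{\lambda'}}n_\sigma\sigma\quad\text{on }\af_Z,\qquad n_\sigma>0.
\end{equation}
If $(w',X')$ is critical, then some $\lambda'\in\Elead$ has $\re\lambda'(X')=\rho(X')$. By (\ref{support}) this implies $I_{\lambda'}\subset I(X')$, so $\#I(X')\ge\#I$. Thus every critical pair $(w,X)$ with $I(X)=I$ is minimal.

By Lemma \ref{integral}, $\af_I$ has only finitely many weights in $(V^{-\infty})^{(H_w)_I}$. Choose $v$ with $p_{v,\mu,w}\ne0$, and a generic $X$ with $I(X)=I$ which also separates $\mu$ from all weights different from $\mu$. By (\ref{support}) we have $\re\mu=\rho|_{\af_I}$. So the exponent $(\mu-\rho)(X)$ occurs in the unitary exponential polynomial (\ref{f0m}) attached to $w\eta$. Hence $(w,X)$ is critical, and $\mu(X)$ is an eigenvalue of $X$ on $E_{w,X}$. By the choice of $X$, the form $\mu$ is a weight of $E_{w,X}$. Now apply Theorem \ref{main}.
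\end{proof}

\subsection{The wave-front case}
Let $\af^-$ be the closed negative Weyl chamber. The space $Z$ is \emph{wave-front} if $\af_Z^-\subset\af^-+\af_H$. As in \cite[Cor.~9.13]{KKS}, induction by stages then turns the theorem into a statement about parabolic induction.

\begin{cor}\label{wavefront}
Let $Z$ be wave-front, and let $w$ be as in Theorem \ref{main} or Corollary \ref{optimal}. Then $V$ embeds into a unitarily induced representation $\Ind_{P'}^G(\pi\otimes1)$. Here $P'=G'U'$ is a parabolic subgroup containing the opposite $\overline Q$ of $Q$, and $\pi$ is a twisted discrete series representation of a real spherical space $G'/H'$ with $\hf'\supset\gf'\cap\hf_w$.
\end{cor}

\begin{proof}
We may assume that $w=1$. Choose $\widetilde X\in\af^-\cap(X+\af_H)$, and replace it by its average over the Weyl group of $(\lf,\af)$. This group permutes $\Sigma_\uf$, and the coroots of $\lf$ lie in $\af_H$. So we still have $\widetilde X\in X+\af_H$ and $\alpha(\widetilde X)\le0$ for $\alpha\in\Sigma_\uf$, and now $\widetilde X$ centralizes $\lf$. Let $G'$ be the centralizer of $\widetilde X$, and $\uf'$ the sum of the eigenspaces of $\ad\widetilde X$ with positive eigenvalue. Then $P'=G'U'\supset\overline Q$.

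In (\ref{basis}) we have $(\alpha+\beta)(X)=0$ if and only if $\alpha(\widetilde X)=\beta(\widetilde X)=0$. Hence $\hf_I=(\hf_I\cap\gf')\oplus\uf'$. So $H_IA_I=H'U'$, where $H'\subset G'$ is connected with Lie algebra $(\hf_I\cap\gf')+\af_I$. Taking the $\widetilde X$-fixed part of $\gf=\pf+\hf_I$ shows that $G'/H'$ is real spherical. Since $\hf_I=\lim\Ad(\exp t\widetilde X)\hf$, we also have $\gf'\cap\hf\subset\hf'$.

By induction in stages, $L^2(\widehat Z_I;\xi_\mu)=\Ind_{P'}^G(\tau\otimes1)$ with $\tau=L^2(G'/H';\xi')$ for a normalized unitary character $\xi'$. By (\ref{claim}) the embedding of $V$ extends continuously to $V^\infty$. Smooth vectors of an induced representation are smooth functions, and evaluation at $1$ is continuous on them \cite{Po}. Thus evaluation gives a non-zero map from $V/\uf'V$ to the smooth vectors of $\tau$, which is equivariant up to a character.

Now $V/\uf'V$ is a Harish-Chandra module for $G'$ \cite[Sect.~4.3]{W1}. Its image therefore contains an irreducible submodule, whose closure is an irreducible subrepresentation $\pi$ of $\tau$. Composing with the orthogonal projection onto $\pi$ gives a non-zero, hence injective, map $V\to\Ind_{P'}^G(\pi\otimes1)$.
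\end{proof}

\end{document}
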